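\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hol}{\operatorname{Hol}}
\journal{}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{The Toda flow beyond the Moser--Trudinger range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Sun and Wang introduced a gradient flow for Liouville systems on a closed surface, and asked whether it always exists for all time when the prescribed functions change sign. We prove that it does, for every positive definite coupling matrix, all positive parameters and all smooth prescribed functions. No condition is imposed on the zero sets. For a negative parameter, finite time singularities do occur.

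We then study the long time behavior for Toda systems of every rank and Lie type, at all nonresonant parameters. If the prescribed functions are positive, each trajectory either converges smoothly to a solution, or its energy tends to $-\infty$ at a linear rate. For general prescribed functions exactly one further alternative appears.
\end{abstract}

\begin{keyword}
Toda flow \sep sign-changing prescribed functions \sep global existence \sep global convergence
\MSC[2020] 35K55 \sep 35B40 \sep 58J35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Sigma$ be a closed connected Riemannian surface and $I=\{1,\dots,N\}$. Fix a symmetric positive definite matrix $A=(a_{ij})$ with inverse $(a^{ij})$. Let $h_i,Q_i\in C^\infty(\Sigma)$ and put $\rho_i=\int_\Sigma Q_i$. The Liouville system
\begin{equation}\label{eq:system}
-\sum_{j}a^{ij}\Delta u_j=\frac{\rho_ih_ie^{u_i}}{\int_\Sigma h_ie^{u_i}}-Q_i,\qquad i\in I,
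\end{equation}
is the Euler--Lagrange system of
\[
J(u)=\frac12\sum_{i,j}a^{ij}\int_\Sigma\langle\nabla u_i,\nabla u_j\rangle+\sum_i\Big(\int_\Sigma Q_iu_i-\rho_i\ln\int_\Sigma h_ie^{u_i}\Big).
\]
We say that $A$ is \emph{of Cartan type} if $2a_{ij}/a_{jj}$ is a nonpositive integer whenever $i\ne j$. These are the Gram matrices of simple roots of semisimple Lie algebras, and for them \eqref{eq:system} is a Toda system. The choice $A=(1)$ gives the mean field equation. The Cartan matrix $A_N$ gives the $\mathrm{SU}(N+1)$ Toda system, which arises from holomorphic curves in $\mathbb{CP}^N$ and from non-abelian Chern--Simons vortices.

Luo, Sun and Wang \cite{LSW} proposed to study \eqref{eq:system} through the flow
\begin{equation}\label{eq:flow}
\frac{\partial e^{u_i}}{\partial t}=\sum_ja^{ij}\Delta u_j+\frac{\rho_ih_ie^{u_i}}{\int_\Sigma h_ie^{u_i}}-Q_i,\qquad u(0)=u_0,
\end{equation}
which they call the Toda flow when $A=A_N$. We call $u_0$ \emph{admissible} if it is smooth and $\int_\Sigma h_ie^{u_{i,0}}>0$ for all $i$.

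\subsection{Motivations}

The first question about \eqref{eq:flow} is whether it can become singular. By \cite{LSW}, a finite maximal time $T$ forces
\begin{equation}\label{eq:problem}
\liminf_{t\nearrow T}\ \min_{i\in I}\int_\Sigma h_ie^{u_i(t)}=0 .
\end{equation}
Since $\int_\Sigma e^{u_i}$ is conserved, this cannot happen if all $h_i$ are positive. For general $h_i$, Luo, Sun and Wang exclude \eqref{eq:problem} when $A\le A_N$ and $0<\rho_i\le4\pi$, by the Moser--Trudinger inequality of Jost and Wang \cite{JW1}. They ask in \cite[Remark 1.2]{LSW} whether \eqref{eq:problem} can occur at all in finite time. The scalar results known to us for $h$ with zeros, such as \cite{SZ,LX,WY}, also concern situations where an inequality of Moser--Trudinger type bounds $J$ from below. For large parameters there is no such bound, and the energy released by concentration can pay for a small denominator.

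The second question is what happens as $t\to\infty$. For $N=1$ and $h\equiv1$, Cast\'eras \cite{C1,C2} proved that trajectories with bounded energy converge if $\rho\notin8\pi\mathbb N$; see \cite{LZ} for $\rho=8\pi$. For $A=A_N$, convergence is proved in \cite{LSW} when all $\rho_i<4\pi$, and for suitable data under a curvature condition when exactly one of them equals $4\pi$. Much of the elliptic theory, however, concerns larger parameters; see for instance \cite{BJMR,LLWYZ}.

In that range one needs quantization of the blowup masses. For exact solutions of Toda systems with positive coefficients, this was developed in \cite{JLW,BaM,LWYZ,LYZ}, and Nie \cite{Nie} recently treated all Lie types with constant coefficients. A flow only provides approximate solutions. For one equation with $h>0$ and errors small in $H^{-1}$, quantization was recently proved by Malchiodi, Malizia and Martinazzi \cite{MMM}. The flow \eqref{eq:flow} calls for a result for systems, with errors small in $L^1$ and coefficients of either sign.

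\subsection{Main results}

Our first theorem answers the question of Luo, Sun and Wang.

\begin{theorem}\label{thm:global}
Let $A$ be any symmetric positive definite matrix, let $h_i,Q_i\in C^\infty(\Sigma)$, and assume $\rho_i>0$ for all $i$. For every admissible $u_0$, the flow \eqref{eq:flow} has a unique smooth solution on $[0,\infty)$. Moreover, there is a constant $C$ such that
\[
\norm{u(t)}_{H^1(\Sigma)}\le Ce^{Ct},\qquad \int_\Sigma h_ie^{u_i(t)}\ge\exp\big(-Ce^{Ct}\big),\qquad t\ge0,\ i\in I .
\]
\end{theorem}

\begin{rem}
The functions $h_i$ may change sign, vanish to infinite order, or vanish on open sets. The sign condition on $\rho_i$ cannot be dropped (Proposition \ref{prop:negative}). In contrast with the range treated in \cite{LSW}, there is in general no positive lower bound for $\int_\Sigma h_ie^{u_i}$ that is uniform in time (Proposition \ref{prop:sphere}).
\end{rem}

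Our second theorem describes the behavior at infinite time.

\begin{theorem}\label{thm:longtime}
Let $A$ be of Cartan type, and assume that $\rho_i>0$ and $a_{ii}\rho_i\notin8\pi\mathbb N$ for all $i$. For every admissible $u_0$, exactly one of the following holds.
\begin{enumerate}
\item[(1)] $u(t)$ converges in $C^\infty$, as $t\to\infty$, to a solution of \eqref{eq:system}.
\item[(2)] The integrals $\int_\Sigma h_ie^{u_i(t)}$ stay bounded away from zero, and for some $c,C>0$ and all large $t$,
\[
ct\le-J(u(t))\le Ct,\qquad ct\le\int_\Sigma\abs{\nabla u(t)}^2\le Ct .
\]
\item[(3)] $\liminf_{t\to\infty}\min_i\int_\Sigma h_ie^{u_i(t)}=0$.
\end{enumerate}
\end{theorem}

For $\mathrm{SU}(N+1)$ the hypothesis is the usual nonresonance condition $\rho_i\notin4\pi\mathbb N$.

\begin{cor}\label{cor:positive}
In Theorem \ref{thm:longtime}, suppose that all $h_i$ are positive. There is $c_*\in\mathbb R$, independent of $u_0$, such that $(1)$ holds if $J(u(t))\ge c_*$ for all $t$, and $(2)$ holds otherwise. If $a_{kk}\rho_k>8\pi$ for some $k$, then $(2)$ holds for a nonempty open set of initial data.
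\end{cor}

\begin{rem}
Alternative (3) does occur, by Proposition \ref{prop:sphere}. We do not determine which prescribed functions allow it. At resonant parameters we obtain the quantization in Theorem \ref{thm:blowup}, but no convergence criterion.
\end{rem}

\subsection{Strategy of the proofs}

Let $D=\int_\Sigma\abs{\nabla u}^2$. A singularity can form only if $D$ becomes unbounded. We show that rapid growth of $D$ is incompatible with two facts. First, whenever $D$ is large, some component $u_i$ carries three quarters of its mass $\int_\Sigma e^{u_i}$ at heights comparable to $D$ (Lemma \ref{lem:height}). Second, mass that has reached a high range of heights cannot leave it in a short time (Proposition \ref{prop:monotone}). If $D$ passed quickly through $N+1$ widely separated values, some component would hold more than half of its mass in each of two disjoint ranges.

The obstacle to the second fact is that we have no uniform $L^1$ bound for the nonlocal term in \eqref{eq:flow}. Away from the zero set of $h_i$, its sign is all we need. The main step is to show that little mass arrives at great heights near this zero set (Proposition \ref{prop:zero}). For this we test the equation with the logarithm of the size of the Taylor polynomial of $h_i$ at the scale $e^{-u_i/2}$.

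For Theorem \ref{thm:longtime} we use the unitary connection attached to the Toda system. For exact solutions it is flat, and its holonomy was used by Jost and Wang \cite{JW2} to classify entire solutions. In our situation its curvature is small in $L^1$ on small discs. This is enough to quantize the masses, with no bubble decomposition and no Pohozaev identity.

\subsection{Notations}

Integrals without a stated measure are taken with respect to area. We write $\bar v$ for the mean of $v$, $v_+=\max\{v,0\}$, and $\norm{\cdot}_p$ for the norm of $L^p(\Sigma)$. Along the flow we put
\[
M_i=\int_\Sigma e^{u_i},\qquad\lambda_i=\frac{\rho_i}{\int_\Sigma h_ie^{u_i}},\qquad\nu_i=\lambda_ih_ie^{u_i},
\]
\[
D=\sum_i\int_\Sigma\abs{\nabla u_i}^2,\qquad E=\sum_i\int_\Sigma e^{u_i}\abs{\partial_tu_i}^2 .
\]
Positive constants $c,C$ may depend on $\Sigma,A,h,Q,u_0$ and on auxiliary parameters that have been fixed. They never depend on time.

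\section{A priori estimates}

We use the following results from \cite[Lemmas 2.1 and 2.2, Theorems 3.1 and 4.1]{LSW}.

\begin{theorem}[Luo--Sun--Wang]\label{thm:LSW}
Let $\rho\in\mathbb R^N$ and let $u_0$ be admissible.
\begin{enumerate}
\item[(a)] The flow \eqref{eq:flow} has a unique smooth solution, with $\int_\Sigma h_ie^{u_i}>0$, on a maximal interval $[0,T)$. If $T<\infty$, then \eqref{eq:problem} holds.
\item[(b)] Each $M_i$ is constant, and $\frac{d}{dt}J(u(t))=-E(t)$.
\item[(c)] If all $\rho_i>0$, $T=\infty$ and $u(t)$ is bounded in $H^1$, then $u(t)$ converges in $C^\infty$ to a solution of \eqref{eq:system}.
\end{enumerate}
\end{theorem}

Except in Proposition \ref{prop:negative}, we assume from now on that all $\rho_i>0$. Recall Trudinger's inequality (see \cite{Fon}) and its standard consequence: for nonconstant $v\in H^1(\Sigma)$,
\begin{equation}\label{eq:TM}
\int_\Sigma\exp\Big(\frac{c\,\abs{v-\bar v}^2}{\norm{\nabla v}_2^2}\Big)\le C,\qquad \ln\int_\Sigma e^v\le\bar v+C\norm{\nabla v}_2^2+C .
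\end{equation}

\begin{lem}\label{lem:mean}
Let $v\in H^1(\Sigma)$, $y\ge1$ and $0<q\le1$. If $\int_{\{v\le y\}}e^v\ge q$, then
\[
\bar v\ge\ln q-C-C\norm{\nabla v}_2\sqrt{y-\ln q},
\]
where $C$ depends only on $\Sigma$.
\end{lem}

\begin{proof}
The set $\Omega=\{\ln(q/(2\abs\Sigma))\le v\le y\}$ satisfies $\int_\Omega e^v\ge q/2$, so $\abs\Omega\ge qe^{-y}/2$. By \eqref{eq:TM} and Jensen's inequality, the mean of $v$ over $\Omega$ differs from $\bar v$ by at most $C\norm{\nabla v}_2\sqrt{\ln(C/\abs\Omega)}$.
\end{proof}

\begin{lem}[Energy estimate]\label{lem:energy}
On $[0,T)$ we have
\begin{gather}
cD(t)\le C-\sum_i\rho_i\bar u_i(t),\label{eq:energy1}\\
\abs{\bar u_i(t)}+\abs{\ln\lambda_i(t)}+\ln\int_\Sigma e^{3u_i(t)}+\int_0^tE\,d\tau\le C\big(1+D(t)\big),\qquad i\in I.\label{eq:energy2}
\end{gather}
\end{lem}

\begin{proof}
Conservation of $M_i$ gives $\lambda_i\ge c$. With Jensen's inequality and \eqref{eq:TM}, it also gives $-C(1+D)\le\bar u_i\le C$, and then $\ln\int_\Sigma e^{3u_i}\le C(1+D)$. By Poincar\'e's inequality, $\int_\Sigma Q_iu_i\ge\rho_i\bar u_i-C\sqrt D$. The identity $J(u(t))+\int_0^tE\,d\tau=J(u_0)$ therefore yields
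\[
cD+\sum_i\rho_i\ln\lambda_i+\int_0^tE\,d\tau\le C-\sum_i\rho_i\bar u_i .
\]
Both claims follow, since $\rho_i>0$.
\end{proof}

\begin{lem}[Height of the mass]\label{lem:height}
There are constants $0<c_0<1<C_0$ and $D_0$ with the following property. Whenever $D(t)\ge D_0$, there is $i\in I$ such that, at time $t$,
\[
\int_{\{c_0D\le u_i\le C_0D\}}e^{u_i}\ge\frac34M_i .
\]
\end{lem}

\begin{proof}
Suppose that $c_0D\ge1$ and $\int_{\{u_i\le c_0D\}}e^{u_i}\ge M_i/8$ for every $i$. Lemma \ref{lem:mean} and \eqref{eq:energy1} give $D\le C+C\sqrt{c_0}\,D$, with $C$ independent of $c_0$. This is false if $c_0$ is small and $D$ is large. On the other hand, \eqref{eq:energy2} gives, for every $i$,
\[
\int_{\{u_i\ge C_0D\}}e^{u_i}\le e^{-2C_0D+C(1+D)},
\]
which is at most $M_i/8$ if $C_0$ and $D$ are large.
\end{proof}

\begin{lem}[Testing the equation]\label{lem:test}
For every Lipschitz function $\varphi$ on $\Sigma$,
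\begin{equation}\label{eq:test}
\Big|\int_\Sigma\varphi\,\partial_te^{u_i}-\int_\Sigma\varphi\,\nu_i\Big|\le C\sqrt D\,\norm{\nabla\varphi}_2+C\norm\varphi_1 .
\end{equation}
If $2r$ is less than the injectivity radius and $h_i$ has no zero in $B_{2r}(x)$, then
\begin{equation}\label{eq:local}
\int_{B_r(x)}\abs{\nu_i}\le C\big(1+\sqrt D+\sqrt E\big),
\end{equation}
where $C$ is independent of $x$ and $r$.
\end{lem}

\begin{proof}
Integration by parts gives \eqref{eq:test}. For \eqref{eq:local}, take a cutoff $0\le\varphi\le1$ supported in $B_{2r}(x)$ and equal to $1$ on $B_r(x)$, with $\norm{\nabla\varphi}_2\le C$. Then use $\norm{\partial_te^{u_i}}_1\le\sqrt{M_iE}$.
\end{proof}

Our test functions will depend on the solution. Let $\phi(x,s)\ge0$ be locally Lipschitz on $\Sigma\times\mathbb R$, with $\abs{\partial_s\phi}\le b$. For a fixed index $i$, we associate with $\phi$ the quantity
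\[
\Phi(t)=\int_\Sigma\Big(\int_{-\infty}^{u_i(t,x)}\phi(x,s)e^s\,ds\Big).
\]
Differentiation in $t$, and integration by parts in $s$, give
\begin{equation}\label{eq:Phi}
\Phi'=\int_\Sigma\phi(\cdot,u_i)\,\partial_te^{u_i},\qquad\Big|\Phi-\int_\Sigma\phi(\cdot,u_i)e^{u_i}\Big|\le bM_i .
\end{equation}

\section{Estimates at great heights}\label{sec:heights}

Let $0<\delta<1/3$. We call $[t_0,t_1]\subset[0,T)$ a \emph{$(\delta,\Lambda)$-interval} if
\[
t_1-t_0\le\delta,\qquad\Lambda\ge1/\delta,\qquad D(t_0)\le\delta\Lambda,\qquad D\le\Lambda\ \text{ on }[t_0,t_1].
\]
In this section we work on such an interval. The symbol $o(1)$ denotes a quantity that tends to zero as $\delta\to0$, uniformly in $\Lambda$, in the interval, and in $t\in[t_0,t_1]$. We fix one index $i$ and write $u,h,\lambda,\nu,M$ for $u_i,h_i,\lambda_i,\nu_i,M_i$. The quantities $D$ and $E$ still refer to the whole system. Put
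\[
L(t)=\ln\lambda(t),\qquad W(t)=\Lambda+E(t).
\]
The right side of \eqref{eq:local} is at most $CW$. By \eqref{eq:energy2}, there is a constant $C_1$ such that
\begin{equation}\label{eq:C1}
L\le C_1\Lambda\ \text{ on }[t_0,t_1],\qquad\int_{t_0}^{t_1}W\,dt\le C_1\Lambda .
\end{equation}
Moreover, for each fixed $a>0$,
\begin{equation}\label{eq:start}
\int_{\{u(t_0)\ge a\Lambda\}}\big(1+u(t_0)\big)e^{u(t_0)}\le e^{-a\Lambda}\int_\Sigma e^{3u(t_0)}\le e^{-a\Lambda+C(1+\delta\Lambda)}=o(1).
\end{equation}

Fix $\theta>0$. We first show that a large $\lambda$ leaves almost no mass at low heights, unless the dissipation is very large.

\begin{lem}\label{lem:low}
There is $\kappa>0$ such that the following holds for small $\delta$. At every time $t\in[t_0,t_1]$ with $L\ge\theta\Lambda$ and $\ln W\le\theta\Lambda/2$,
\[
\int_{\{u\le\kappa\Lambda\}}e^u<\Lambda^{-2}.
\]
\end{lem}

\begin{proof}
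Since $u_0$ is admissible, we can fix a small ball $B$ such that $h\ge c$ on its double. By \eqref{eq:local}, $\lambda\int_Be^u\le CW$. The inequalities of Jensen and Poincar\'e give
\[
\bar u\le\ln W-L+C\sqrt\Lambda\le-\theta\Lambda/2+C\sqrt\Lambda .
\]
If the conclusion fails, Lemma \ref{lem:mean} gives
\[
\bar u\ge-2\ln\Lambda-C-C\sqrt{\Lambda(\kappa\Lambda+2\ln\Lambda)},
\]
where $C$ depends only on $\Sigma$. Choose $\kappa$ so that $C\sqrt\kappa=\theta/4$ for this constant. The two bounds are then incompatible for large $\Lambda$.
\end{proof}

Now fix an integer $K\ge2C_1/\kappa$. By \eqref{eq:C1},
\begin{equation}\label{eq:K}
\lambda e^{-K\kappa\Lambda/2}\le1 .
\end{equation}
For $x\in\Sigma$, $0<r\le1$ and $s\in\mathbb R$, define
\begin{equation}\label{eq:H}
\cH(x,r)=r^K+\sum_{k=0}^{K-1}r^k\abs{\nabla^kh(x)},\qquad\Gamma(x,s)=-\ln\cH\big(x,e^{-s_+/2}\big).
\end{equation}
We have $\abs{\nabla_x\cH}\le C\cH/r$ and $0\le r\partial_r\cH\le K\cH$. Hence $\Gamma$ is locally Lipschitz, and
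\[
\abs{\nabla_x\Gamma}^2\le C(1+e^s),\qquad0\le\partial_s\Gamma\le K/2,\qquad-C\le\Gamma\le Ks_+/2 .
\]
Since $\int_\Sigma e^u=M$, the function $\gamma(t,x)=\Gamma(x,u(t,x))$ satisfies
\begin{equation}\label{eq:gamma}
\norm{\nabla\gamma}_2^2\le C\Lambda,\qquad\norm\gamma_1\le C,\qquad\abs h\le e^{-\gamma}.
\end{equation}

\begin{lem}\label{lem:high}
Let $Z=W^{2K+5}$ and $\Omega=\{u\ge\kappa\Lambda,\ \lambda e^{-\gamma}\ge Z\}$. For small $\delta$ and all $t\in[t_0,t_1]$,
\[
\int_\Omega e^u\le C\Lambda^{-2}.
\]
\end{lem}

\begin{proof}
For an integer $j>\kappa\Lambda-1$, put
\[
\Omega_j=\Omega\cap\{j\le u<j+1\},\qquad\eta=\Lambda^{-3/2},\qquad r=\eta e^{-j/2}.
\]
Let $x\in\Omega_j$. By the definition of $\cH$ and by \eqref{eq:K},
\[
\cH(x,r)\ge\eta^K\cH(x,e^{-j/2})\ge\eta^Ke^{-\gamma(x)}\ge\frac{\eta^KZ}{\lambda}\ge e^{-K/2}Zr^K .
\]
For small $\delta$, the number $Z$ is large and $r$ is small, so Lemma \ref{lem:Taylor} applies. It gives a ball $B'$ of radius $cr$ whose double lies in $B_r(x)$, with $\lambda\abs h\ge c\eta^KZ$ on that double. By \eqref{eq:local}, $\int_{B'}e^u\le CW\eta^{-K}Z^{-1}$. Since $W\ge\Lambda$, we get
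\[
\abs{B'\cap\{u>j-1\}}\le Cr^2W\eta^{-K-2}Z^{-1}\le Cr^2W^{-1}\le\tfrac12\abs{B'} .
\]
Thus $v=\min\{(u-j+1)_+,1\}$ vanishes on a fixed fraction of $B_r(x)$. Since $v=1$ on $\Omega_j$, Poincar\'e's inequality gives
\[
\abs{\Omega_j\cap B_r(x)}\le\int_{B_r(x)}v^2\le Cr^2\int_{B_r(x)\cap\{j-1<u<j\}}\abs{\nabla u}^2 .
\]
Let $x$ run through a maximal $r$-separated subset of $\Omega_j$. The balls $B_r(x)$ cover $\Omega_j$ with bounded overlap, so
\[
\int_{\Omega_j}e^u\le e^{j+1}\abs{\Omega_j}\le C\eta^2\int_{\{j-1<u<j\}}\abs{\nabla u}^2 .
\]
Summing over $j$ gives $\int_\Omega e^u\le C\eta^2\Lambda=C\Lambda^{-2}$.
\end{proof}

\begin{prop}[Mass near the zero set]\label{prop:zero}
For every fixed $\theta>0$,
\[
\int_{\{u\ge6\theta\Lambda,\ \abs h\le e^{-3\theta\Lambda}\}}e^u=o(1)\qquad\text{on }[t_0,t_1].
\]
\end{prop}

\begin{proof}
Let $\Phi$ be associated with $\phi=(\Gamma-\theta\Lambda)_+$. At a given time, put $\ell=\max\{L,\theta\Lambda\}$ and write
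\[
(\gamma-\theta\Lambda)_+=(\gamma-\ell)_++(\ell-\theta\Lambda)-\beta,\qquad\beta=\min\{(\ell-\gamma)_+,\ \ell-\theta\Lambda\}.
\]
The middle term is constant on $\Sigma$, and $\int_\Sigma\partial_te^u=0$. Hence
\begin{equation}\label{eq:split}
\Phi'=\int_\Sigma(\gamma-\ell)_+\,\partial_te^u-\int_\Sigma\beta\,\partial_te^u .
\end{equation}

We estimate the first integral by the equation. By \eqref{eq:gamma}, $\abs\nu\le e^{\ell-\gamma}e^u$, so $(\gamma-\ell)_+\abs\nu\le e^u$. Then \eqref{eq:test} and \eqref{eq:gamma} bound the first integral by $M+C\Lambda$.

We estimate the second integral by the dissipation. We claim that
\begin{equation}\label{eq:beta}
\int_\Sigma\beta^2e^u\le C(\ln W)^2 .
\end{equation}
If $L\le\theta\Lambda$, then $\beta=0$. So let $L>\theta\Lambda$, in which case
\[
0\le\beta\le\min\{(L-\gamma)_+,\ C_1\Lambda\}.
\]
If $\ln W>\theta\Lambda/2$, then $\beta\le C\ln W$ everywhere. Otherwise Lemmas \ref{lem:low} and \ref{lem:high} show that $\beta\le\ln Z=(2K+5)\ln W$ outside a set on which $e^u$ has integral at most $C\Lambda^{-2}$. That set contributes at most $C$ to the left side of \eqref{eq:beta}. This proves the claim.

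By \eqref{eq:split}, \eqref{eq:beta} and the Cauchy--Schwarz inequality,
\[
\Phi'\le C\Lambda+C\sqrt E\,\ln W\le C\Lambda+CW^{3/4}.
\]
The function $\phi$ is at most $Ks_+/2$ and vanishes for $s\le2\theta\Lambda/K$. So $\Phi(t_0)\le C$, by \eqref{eq:Phi} and \eqref{eq:start}. We integrate in time, using \eqref{eq:C1} and H\"older's inequality, and obtain
\[
\theta\Lambda\int_{\{\gamma\ge2\theta\Lambda\}}e^u\le\Phi(t)+\frac{KM}2\le C+C\delta\Lambda+C\Lambda^{3/4}.
\]
Thus $\int_{\{\gamma\ge2\theta\Lambda\}}e^u=o(1)$. Finally, on the set in the statement we have
\[
e^{-\gamma}\le\abs h+Ce^{-u/2}\le Ce^{-3\theta\Lambda}\le e^{-2\theta\Lambda}
\]
for small $\delta$.
\end{proof}

\begin{prop}[Almost monotonicity]\label{prop:monotone}
Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and support in $(0,\infty)$. Put
\[
X(t)=\int_\Sigma\chi\big(u(t)/\Lambda\big)e^{u(t)} .
\]
Then $X(t_1)\ge X(t)-o(1)$ for all $t\in[t_0,t_1]$.
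\end{prop}

\begin{proof}
Choose $\theta>0$ with $\operatorname{supp}\chi\subset[12\theta,\infty)$. Let $\Phi^\pm$ be associated with
\[
\phi^\pm(x,s)=\chi(s/\Lambda)\,\min\big\{\big(\pm e^{3\theta\Lambda}h(x)\big)_+,\,1\big\}.
\]
Since $\abs{\{u\ge12\theta\Lambda\}}\le Me^{-12\theta\Lambda}$, we have
\[
\norm{\nabla(\phi^\pm(\cdot,u))}_2^2\le C\Lambda^{-2}D+Ce^{6\theta\Lambda}e^{-12\theta\Lambda}\le C\Lambda^{-1}.
\]
Since $\lambda>0$, we also have $\pm\phi^\pm(\cdot,u)\,\nu\ge0$. Therefore \eqref{eq:test} gives
\[
(\Phi^+)'\ge-C,\qquad(\Phi^-)'\le C .
\]
By \eqref{eq:Phi}, $\Phi^\pm=\int_\Sigma\phi^\pm(\cdot,u)e^u+O(\Lambda^{-1})$. In particular $\Phi^-(t_0)=o(1)$ by \eqref{eq:start}, and hence $\Phi^-=o(1)$ on the whole interval.

The function $\chi(u/\Lambda)-\phi^+(\cdot,u)-\phi^-(\cdot,u)$ takes values in $[0,1]$ and vanishes outside the set of Proposition \ref{prop:zero}. Consequently $X=\Phi^++o(1)$ on $[t_0,t_1]$. The claim follows from $\Phi^+(t_1)\ge\Phi^+(t)-C\delta$.
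\end{proof}

\section{Global existence}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $c_0,C_0,D_0$ be as in Lemma \ref{lem:height}. Choose $0<d_1<\dots<d_{N+1}=1$ such that the intervals $[c_0d_k,C_0d_k]$ are pairwise disjoint. Choose smooth functions $0\le\chi_k\le1$ with pairwise disjoint compact supports in $(0,\infty)$, such that $\chi_k=1$ on $[c_0d_k,C_0d_k]$.

Fix $\delta<d_1$ so small that $d_1/\delta\ge D_0$, and that the error in Proposition \ref{prop:monotone} is at most $M_i/8$ for each component $i$ and each $\chi_k$. We claim that no $(\delta,\Lambda)$-interval $[t_0,t_1]$ has $D(t_1)=\Lambda$.

Suppose that one does. By continuity there are times $s_k\in[t_0,t_1]$ with $D(s_k)=d_k\Lambda\ge D_0$. Lemma \ref{lem:height} provides indices $i_k\in I$ with
\[
\int_\Sigma\chi_k\big(u_{i_k}(s_k)/\Lambda\big)e^{u_{i_k}(s_k)}\ge\frac34M_{i_k}.
\]
Proposition \ref{prop:monotone} then gives
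\[
\int_\Sigma\chi_k\big(u_{i_k}(t_1)/\Lambda\big)e^{u_{i_k}(t_1)}\ge\frac58M_{i_k},\qquad k=1,\dots,N+1 .
\]
Two of the $N+1$ indices coincide, say $i_k=i_l=i$ with $k\ne l$. Since $\chi_k+\chi_l\le1$, we get $M_i\ge\frac54M_i$. This contradiction proves the claim.

Now take any $t_0<T$ and put $\Lambda=(1+D(t_0))/\delta$. By the claim, there is no first time in $[t_0,t_0+\delta]\cap[0,T)$ at which $D=\Lambda$. Hence
\[
1+D(t)\le\frac2\delta\big(1+D(t_0)\big),\qquad t\in[t_0,t_0+\delta]\cap[0,T).
\]
As $\delta$ does not depend on $t_0$, iteration gives $D(t)\le Ce^{Ct}$ on $[0,T)$. The two estimates of the theorem follow on $[0,T)$ from \eqref{eq:energy2}. They exclude \eqref{eq:problem} for finite $T$, so $T=\infty$ by Theorem \ref{thm:LSW}(a).
\end{proof}

\section{Blowup analysis}

In this section $A$ is of Cartan type. We consider smooth maps $u^n$, with $\lambda_i^n$ and $\nu_i^n$ defined as before, such that
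\begin{equation}\label{eq:approx}
-\Delta u_i^n=\sum_ja_{ij}\big(\nu_j^n-Q_j-g_j^n\big),\qquad\norm{g_i^n}_1\to0,\qquad\int_\Sigma e^{u_i^n}=M_i,\qquad0<\lambda_i^n\le C .
\end{equation}
The functions $\Delta u_i^n$ are bounded in $L^1$, so $u_i^n-\bar u_i^n$ is bounded in $W^{1,q}$ for $q<2$. Also $\bar u_i^n\le C$ and $\lambda_i^n\ge c$. After passing to a subsequence, we may assume that
\[
\lambda_i^n\to\lambda_i^\infty>0,\qquad e^{\bar u_i^n}\to b_i\ge0,\qquad u_i^n-\bar u_i^n\to G_i\ \text{ in $L^1$ and a.e.},
\]
and that $e^{u_i^n}$ converges weakly to a measure $\omega_i$. The local masses and the singular set are
\[
\sigma_i(p)=\lambda_i^\infty h_i(p)\,\omega_i(\{p\}),\qquad S=\{p\in\Sigma:\sigma_i(p)\ne0\text{ for some }i\}.
\]

\begin{theorem}\label{thm:blowup}
Each $a_{ii}\sigma_i(p)$ is a nonnegative integer multiple of $8\pi$. In particular $S$ is finite. If $S=\emptyset$, then all $e^{u_i^n}$ are bounded in $L^2(\Sigma)$. If $S\ne\emptyset$, then $\nu_i^n\rightharpoonup\sum_{p\in S}\sigma_i(p)\delta_p$ for some $i$, and thus $a_{ii}\rho_i\in8\pi\mathbb N$ for this $i$.
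\end{theorem}

Near a point $p$ we use an isothermal coordinate $z$ centered at $p$. The metric is $e^\psi\abs{dz}^2$, and $B_r$ now denotes $\{\abs z<r\}$.

We need the estimate of Brezis and Merle \cite[Theorem 1]{BM}: if $-\Delta w=f$ in $B_r$, $w=0$ on $\partial B_r$ and $\int_{B_r}\abs f\le\pi$, then $\int_{B_r}e^{2\abs w}\le C$. If $-\Delta v\le f$, then $v-w$ is subharmonic. The mean value inequality therefore gives
\begin{equation}\label{eq:BM}
-\Delta v\le f,\quad\int_{B_r}\abs f\le\pi,\quad\int_{B_r}v_+\le C\qquad\Longrightarrow\qquad\int_{B_{r/2}}e^{2v}\le C_r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Fix $p$. Call a sequence $f^n$ \emph{negligible} if $\lim_{r\to0}\limsup_{n}\int_{B_r}\abs{f^n}=0$. We omit the index $n$ where no confusion can arise. With $k_j=\lambda_j^\infty h_j(p)$, equation \eqref{eq:approx} reads
\begin{equation}\label{eq:frozen}
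-\Delta u_i=\sum_ja_{ij}\big(k_je^{u_j}+R_j\big),
\end{equation}
where the $R_j$ are negligible.

\medskip
\emph{Step 1. There are no negative masses.} Suppose that $I_-=\{i:k_i<0\}$ is nonempty. Put
\[
\Theta=\ln\sum_{i\in I_-}\abs{k_i}e^{u_i},\qquad\xi_i=\abs{k_i}e^{u_i-\Theta}\quad(i\in I_-).
\]
The function $\Theta$ is convex in $u$, the matrix $A$ is positive definite, and $a_{ij}\le0$ for $i\ne j$. Hence
\[
-\Delta\Theta\le-\sum_{i\in I_-}\xi_i\Delta u_i\le-e^\Theta\sum_{i,j\in I_-}a_{ij}\xi_i\xi_j+C\abs R\le C\abs R .
\]
By \eqref{eq:BM}, $e^\Theta$ is bounded in $L^2$ near $p$. So for $i\in I_-$ the sequence $e^{u_i}$ is negligible and $\sigma_i(p)=0$. We absorb these terms into $R$. Then \eqref{eq:frozen} holds with all $k_j\ge0$, and still $\sigma_j(p)=k_j\omega_j(\{p\})$.

\medskip
\emph{Step 2. Quantization.} The numbers $c_{ij}=2a_{ij}/a_{jj}$ form the Cartan matrix of a complex semisimple Lie algebra. Take the direct sum of its fundamental representations, with a Hermitian product invariant under the compact real form (see \cite{Kna}). The Chevalley generators act by matrices $\mathsf E_j$, $\mathsf E_j^*$ and $\mathsf H_j=\mathsf H_j^*$ with
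\[
[\mathsf H_i,\mathsf H_j]=0,\qquad[\mathsf H_j,\mathsf E_i]=c_{ij}\mathsf E_i,\qquad[\mathsf E_i,\mathsf E_j^*]=\delta_{ij}\mathsf H_j .
\]
The unit highest weight vectors $\mathsf v_i$ satisfy $\mathsf H_j\mathsf v_i=\delta_{ij}\mathsf v_i$. Put
\[
V_j=\frac{a_{jj}}2\sum_la^{jl}u_l,\qquad q_j=\Big(\frac{a_{jj}k_j}8\Big)^{1/2}e^{(u_j+\psi)/2},\qquad P=\sum_j\Big(\frac12\partial_zV_j\,\mathsf H_j+q_j\mathsf E_j\Big).
\]
Then $\sum_jc_{ij}V_j=u_i$ and $-\partial_z\partial_{\bar z}V_j=q_j^2+\frac18a_{jj}e^\psi R_j$.

The form $\alpha=P\,dz-P^*d\bar z$ is skew-Hermitian, and its curvature is $d\alpha+\alpha\wedge\alpha=-F\,dz\wedge d\bar z$, where
\begin{align*}
F&=\partial_{\bar z}P+\partial_zP^*+[P,P^*]\\
&=\sum_j\Big[\big(\partial_z\partial_{\bar z}V_j+q_j^2\big)\mathsf H_j+\big(\partial_{\bar z}q_j-\tfrac12q_j\partial_{\bar z}u_j\big)\mathsf E_j+\big(\partial_zq_j-\tfrac12q_j\partial_zu_j\big)\mathsf E_j^*\Big]\\
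&=\sum_j\Big[-\tfrac18a_{jj}e^\psi R_j\,\mathsf H_j+\tfrac12q_j\big(\partial_{\bar z}\psi\,\mathsf E_j+\partial_z\psi\,\mathsf E_j^*\big)\Big].
\end{align*}
Since the $q_j$ are bounded in $L^2$, the sequence $F$ is negligible.

Let $\alpha_0=\frac{\sqrt{-1}}2\sum_j(*dV_j)\mathsf H_j$ be the part of $\alpha$ that involves the $\mathsf H_j$. These matrices commute, so the holonomy of $\alpha_0$ around $\partial B_s$ multiplies $\mathsf v_j$ by $\exp(-\frac{\sqrt{-1}}2\int_{B_s}\Delta V_j)$. The two estimates of Lemma \ref{lem:holonomy} give
\begin{equation}\label{eq:holonomy}
\Big|\exp\Big(\frac{\sqrt{-1}\,a_{jj}}4\int_{B_s}\big(k_je^{u_j}+R_j\big)\Big)-1\Big|\le C\int_{B_s}\norm F+C\sum_i\int_{\partial B_s}q_i\,\abs{dz}.
\end{equation}
For each $n$ and each small $r$, averaging and the Cauchy--Schwarz inequality give a radius $s\in(r,2r)$ for which the last term is at most
\[
C\Big(\sum_i\int_{B_{2r}\setminus B_r}e^{u_i^n}\Big)^{1/2}.
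\]
The upper limit of this quantity as $n\to\infty$ is at most $C(\sum_i\omega_i(\overline{B}_{2r}\setminus\{p\}))^{1/2}$, which tends to zero with $r$. Letting $n\to\infty$ and then $r\to0$ in \eqref{eq:holonomy}, we obtain
\[
\exp\big(\sqrt{-1}\,a_{jj}\sigma_j(p)/4\big)=1 .
\]
With Step 1, this proves the first assertion.

\medskip
\emph{Step 3. Regular points.} If $p\notin S$, the right side of \eqref{eq:frozen} is negligible. By \eqref{eq:BM}, $e^{u_i^n-\bar u_i^n}$ is then bounded in $L^2$ near $p$. This settles the case $S=\emptyset$. In general it shows that $\omega_i$ has density $b_ie^{G_i}$ on $\Sigma\setminus S$. Hence
\[
\nu_i^n\rightharpoonup f_i+\sum_{p\in S}\sigma_i(p)\delta_p,\qquad f_i=\lambda_i^\infty b_ih_ie^{G_i}\in L^1(\Sigma).
\]
Since $\int_\Sigma\nu_i^n=\rho_i$, it remains to show that some $b_i$ vanishes if $S\ne\emptyset$.

\medskip
\emph{Step 4. One component concentrates completely.} Suppose that $p\in S$ and all $b_i>0$. Then every $e^{G_i}$ is integrable. By Step 2 the numbers
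\[
n_i=\frac1{4\pi}\sum_ja_{ij}\sigma_j(p)=\sum_jc_{ij}\,\frac{a_{jj}\sigma_j(p)}{8\pi}
\]
are integers. As $\sum_in_i\sigma_i(p)>0$, the set $I_*=\{i:n_i\ge1\}$ is nonempty. For $i\in I_*$ we have $\sigma_i(p)>0$, because $a_{ij}\le0$ for $j\ne i$. Hence $h_i(p)>0$ for these $i$.

Take a small disc $B$ about $p$. Let $w_j$ solve $-\Delta w_j=f_j$ in $B$ with zero boundary values. Then $w_j\ge0$ for $j\in I_*$. The limit of \eqref{eq:approx} gives, near $p$,
\[
G_i=-2n_i\ln\abs z+\sum_ja_{ij}w_j+O(1).
\]
If $B$ is small, then $\exp(\sum_ja_{ij}w_j)\in L^2(B)$ by the Brezis--Merle estimate. For $i\notin I_*$ we have $n_i\le0$. So for these $i$ the function $f_i$ is in $L^2$ near $p$, and $w_i$ is bounded near $p$. Thus, near $p$,
\[
G_i\ge-2\ln\abs z+\sum_{j\in I_*}a_{ij}w_j-C,\qquad i\in I_* .
\]
At almost every point, $\sum_{j\in I_*}a_{ij}w_j\ge0$ for some $i\in I_*$, since these $w_j$ are nonnegative and $A$ is positive definite. Hence $\sum_{i\in I_*}e^{G_i}\ge c\abs z^{-2}$ near $p$. This contradicts integrability.
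\end{proof}

\section{Global convergence}

\begin{proof}[Proof of Theorem \ref{thm:longtime}]
The solution is global by Theorem \ref{thm:global}. The three alternatives exclude one another, in view of \eqref{eq:energy2}. Assume that (3) fails, so that all $\lambda_i$ are bounded on $[0,\infty)$.

Following \cite[Lemma 2.3]{LSW}, consider $Y=1+\sum_{i,j}a_{ij}\int_\Sigma e^{u_i+u_j}$, which is comparable to $1+\sum_i\int_\Sigma e^{2u_i}$. It satisfies
\begin{equation}\label{eq:Y}
\frac12Y'=-\sum_i\int_\Sigma e^{u_i}\abs{\nabla u_i}^2+\sum_{i,j}a_{ij}\int_\Sigma e^{u_i}(\nu_j-Q_j)\le CY .
\end{equation}
Lemma \ref{lem:height} gives $Y\ge ce^{c_0D}$. Together with \eqref{eq:energy2} and \eqref{eq:Y}, this yields
\begin{equation}\label{eq:chain}
-J(u(t))\le C(1+D(t)),\qquad D(t)\le C(1+\ln Y(t)),\qquad\ln Y(t)\le C(1+t).
\end{equation}

Next, there are $\epsilon_0>0$ and $Y_0$ such that
\begin{equation}\label{eq:gap}
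E(t)\le\epsilon_0\quad\Longrightarrow\quad Y(t)\le Y_0 .
\end{equation}
Otherwise there are times $t_n$ with $E(t_n)\to0$ and $Y(t_n)\to\infty$. Then $u^n=u(t_n)$ satisfies \eqref{eq:approx} with $g_i^n=\partial_te^{u_i}(t_n)$, because $\norm{g_i^n}_1\le\sqrt{M_iE(t_n)}$. Since no $a_{ii}\rho_i$ lies in $8\pi\mathbb N$, Theorem \ref{thm:blowup} bounds $Y(t_n)$ along a subsequence, a contradiction.

Suppose that $J(u(t))$ is bounded from below. Then $E$ is integrable on $[0,\infty)$. So for all large $t$, the interval $[t-1,t]$ contains a time at which $E\le\epsilon_0$. By \eqref{eq:gap} and \eqref{eq:Y}, $Y$ is bounded. By \eqref{eq:chain} and \eqref{eq:energy2}, $u(t)$ is bounded in $H^1$. Theorem \ref{thm:LSW}(c) gives (1).

Otherwise $J(u(t))\to-\infty$. Then $Y(t)\to\infty$ by \eqref{eq:chain}, and \eqref{eq:gap} gives $\frac d{dt}J(u(t))<-\epsilon_0$ for all large $t$. Combined with \eqref{eq:chain}, this gives (2).
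\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
Conservation of $M_i$ excludes (3). Both \eqref{eq:system} and $J$ are invariant under addition of constants, so we may normalize solutions by $\int_\Sigma e^{u_i}=1$. Theorem \ref{thm:blowup} with $g^n=0$ bounds $e^{u_i}$ in $L^2$ uniformly over all such solutions, and hence bounds $u-\bar u$ in $H^2$. So the critical values of $J$ have a lower bound $c_*$. If $J(u(t))<c_*$ at some time, then (1) is impossible. If this never happens, then (2) is impossible.

Suppose $a_{kk}\rho_k>8\pi$. Let $\zeta$ be a smooth function that equals $\operatorname{dist}(\cdot,p)^2$ near a point $p$ and is positive away from $p$. For $u_i^\epsilon=-2(a_{ik}/a_{kk})\ln(\epsilon^2+\zeta)$, the usual computation gives
\[
J(u^\epsilon)=\Big(\frac{16\pi}{a_{kk}}-2\rho_k\Big)\ln\frac1\epsilon+O(1)\to-\infty\qquad\text{as }\epsilon\to0 .
\]
Thus the open set $\{J<c_*\}$ is nonempty.
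\end{proof}

\section{Examples}

In this section $N=1$, $A=(1)$ and $m(t)=\int_\Sigma he^{u(t)}$.

\begin{prop}\label{prop:negative}
If $\rho<0$ and $h$ changes sign, then there are admissible data with $T<\infty$.
\end{prop}

\begin{proof}
Choose a smooth $v$ with $\int_\Sigma he^v=0$, and let $u_0=v+\epsilon h$ with $\epsilon>0$ small. Then $m_0=m(0)$ is positive and tends to zero with $\epsilon$. The constants below are independent of $\epsilon$.

Since $\rho<0$ and $\bar u\le C$, we have $\int_\Sigma Qu\ge-C-C\sqrt D$. Monotonicity of $J$ gives $D/4\le C+\abs\rho\ln(m_0/m)$. Hence $m(1+\sqrt D)\le Cm_0$. Put $\Psi=\int_\Sigma h^2e^u$, so that $\Psi(0)\ge c$. Testing the equation with $h$ and with $h^2$ gives
\[
mm'\le-\abs\rho\Psi+Cm_0,\qquad m\Psi'\ge-C\Psi-Cm_0 .
\]
Let $\epsilon$ be small. As long as $\Psi\ge\Psi(0)/2$, we get $mm'\le-\abs\rho\Psi/2$ and $\Psi'\ge Cm'$. Then
\[
\Psi\ge\Psi(0)-Cm_0>\Psi(0)/2 .
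\]
By continuity these inequalities hold on all of $[0,T)$. Thus $(m^2)'\le-c$, and $T\le Cm_0^2$.
\end{proof}

\begin{prop}\label{prop:sphere}
On the unit sphere let $h=1-x_3^2$ and $Q=\rho/(4\pi)$, with $16\pi<\rho<24\pi$. Then alternative $(3)$ of Theorem \ref{thm:longtime} holds for some admissible $u_0$.
\end{prop}

\begin{proof}
Here \eqref{eq:system} is the mean field equation with singular sources of order one at the two poles. For sources of positive integer order and $\rho\notin8\pi\mathbb N$, the solutions of mean zero are uniformly bounded, by Bartolucci and Tarantello \cite{BT}. So the critical values of $J$ are bounded from below. For $u_0=-4\ln(\epsilon^2+1-x_3)$ we have
\[
J(u_0)=(64\pi-4\rho)\ln\frac1\epsilon+O(1).
\]
Hence, for small $\epsilon$, the flow from $u_0$ cannot converge.

By uniqueness this flow is axially symmetric. Suppose that $m(t)\ge c$ for all $t$. Then a fixed part of the mass lies in a fixed closed band that avoids the poles. On this band $\abs{u-\bar u}\le C\sqrt D$, by the one-dimensional Sobolev inequality. So $\bar u\ge-C-C\sqrt D$, and Lemma \ref{lem:energy} bounds $u(t)$ in $H^1$. By Theorem \ref{thm:LSW}(c) the flow converges, a contradiction.
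\end{proof}

\appendix
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\section{Two elementary lemmas}

Both statements are standard, and we include their short proofs.

\begin{lem}\label{lem:Taylor}
Let $h\in C^\infty(\Sigma)$ and $K\ge1$, and let $\cH$ be as in \eqref{eq:H}. There are $c,r_1,C_2>0$ with the following property. If $r\le r_1$ and $\cH(x,r)\ge C_2r^K$, then $\abs h\ge c\,\cH(x,r)$ on some ball $B_{2cr}(y)\subset B_r(x)$.
\end{lem}

\begin{proof}
Taylor's formula gives $h(\exp_x(r\xi))=\mathcal P(\xi)+O(r^K)$ for $\abs\xi\le1$, uniformly in $x$, where $\mathcal P$ is a polynomial of degree less than $K$. Let $\norm{\mathcal P}$ be the sum of the absolute values of its coefficients. In normal coordinates, $\nabla^kh(x)$ is a combination, with bounded coefficients, of partial derivatives of order at most $k$. Hence $\cH(x,r)\le r^K+C\norm{\mathcal P}$.

Norms on the space of such polynomials are equivalent. So $\abs{\mathcal P(\xi_0)}\ge c\norm{\mathcal P}$ for some $\abs{\xi_0}\le1/2$, and $\abs{\nabla\mathcal P}\le C\norm{\mathcal P}$ on the unit disc. Thus $\abs{\mathcal P}\ge c\norm{\mathcal P}/2$ on a disc of fixed radius about $\xi_0$. If $C_2$ is large, the terms of order $r^K$ can be absorbed.
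\end{proof}

\begin{lem}\label{lem:holonomy}
Let $\alpha,\alpha_0$ be smooth $1$-forms on a closed disc $B$, with values in the skew-Hermitian matrices. Let $\Hol(\alpha)$ be the parallel transport of $d+\alpha$ around $\partial B$ from a fixed base point. Then, in the operator norm,
\[
\norm{\Hol(\alpha)-\Hol(\alpha_0)}\le\int_{\partial B}\norm{\alpha-\alpha_0},\qquad\norm{\Hol(\alpha)-\mathrm{Id}}\le\int_B\norm{d\alpha+\alpha\wedge\alpha}.
\]
\end{lem}

\begin{proof}
Use polar coordinates $(r,\vartheta)$. The parallel transports $U,U_0$ along $\partial B$ are unitary, and
\[
\partial_\vartheta(U_0^{-1}U)=U_0^{-1}\,(\alpha_0-\alpha)(\partial_\vartheta)\,U .
\]
This gives the first estimate. For the second, change gauge by parallel transport along rays. This conjugates the holonomy and the curvature by unitary matrices. In the new gauge $\alpha=a\,d\vartheta$ with $a=0$ at $r=0$, and the curvature is $\partial_ra\,dr\wedge d\vartheta$. Now apply the first estimate with $\alpha_0=0$.
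\end{proof}

\end{document}
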